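\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Fpbar}{\overline{\F}_p}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Shbar}{\overline{\mathrm{Sh}}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\GSpin}{\mathrm{GSpin}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
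\newcommand{\SO}{\mathrm{SO}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Hig}{\mathrm{Hig}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\HH}{\mathrm{H}}

\begin{document}

\title{Entailments of Serre weights for $\GSp_4$ and $\GSpin_{2n+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a non-Eisenstein mod $p$ eigensystem on the Siegel threefold which is modular for a
lowest alcove Serre weight $F(\lambda_0)$ is also modular for the upper alcove weight $F(\lambda_2)$,
with at least the same multiplicity. This holds for every weight of the lowest alcove, and for
$p\ge 11$ there is no further condition on the eigensystem. The result is the case $n=2$ of a theorem
for $\GSpin_{2n+1}$, where a lowest alcove weight entails $n-1$ other Serre weights. In particular
there are generic entailments in arbitrarily high rank. The proof compares the Hodge and conjugate
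filtrations of a de Rham complex twisted by the $p$-th power of the Hodge line bundle.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

This article has two aims. The first is to prove the entailment of Serre weights for $\GSp_4/\Q$ on
the whole of the lowest alcove. The second is to show that it belongs to a family of entailments for
the groups $\GSpin_{2n+1}$, with $n$ arbitrary.

Let $\Sh$ be a Shimura variety for a group $G$, with hyperspecial level at $p$. A Serre weight is an
irreducible mod $p$ representation $\sigma$ of $G(\F_p)$. We write $\HH^*(\Sh,\sigma)$ for the \'etale
cohomology of the geometric generic fiber with coefficients in $\sigma$. For a maximal ideal $\m$ of
the spherical Hecke algebra $\TT$, the weight part of Serre's conjecture asks for the set
\[
W(\m)=\{\sigma : \HH^*(\Sh,\sigma)_\m\neq0\}.
\]
Following \cite{GHS}, $\sigma$ \emph{entails} $\sigma'$ if $\sigma\in W(\m)$ forces
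$\sigma'\in W(\m)$. For $G=\GSp_4$ the lowest alcove is $C_0=\{(a,b): a\ge b\ge0,\ a+b<p-3\}$, and
$\lambda_0=(a,b)\in C_0$ has the reflections
\[
\lambda_1=(p-b-3,\,p-a-3),\qquad \lambda_2=(p+b-1,\,p-a-3)
\]
in the next two alcoves. Using a theta operator, Ortiz \cite[Thm 1.1]{Ort24} showed that if $b\ge1$
and $\m$ is generic and non-Eisenstein, then $F(\lambda_0)\in W(\m)$ implies that $F(\lambda_1)$
\emph{or} $F(\lambda_2)$ lies in $W(\m)$. He later proved that $F(\lambda_0)$ entails $F(\lambda_2)$
when $\m$ is non-Eisenstein and $\lambda_0$ is a generic weight \cite[Thm 4.17]{Ort26b}, and he
treated $\GL_4$ and $\mathrm{U}(4)$ by the first method in \cite{Ort26a}. Our first result removes the
genericity of the weight and compares multiplicities. The conditions on $\m$ are recalled in
Definition \ref{def-m}.

\begin{theorem}\label{thmA}
Let $\Sh$ be the Siegel threefold, $p\ge5$, and $\m$ a non-Eisenstein maximal ideal. If $p\in\{5,7\}$
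assume that $\m$ is generic. Then for every $\lambda_0\in C_0$
\[
\dim\HH^3(\Sh,F(\lambda_2))_\m\ \ge\ \dim\HH^3(\Sh,F(\lambda_0))_\m ,
\]
and $F(\lambda_0)\in W(\m)$ implies $F(\lambda_2)\in W(\m)$.
\end{theorem}

For instance, the trivial weight entails $F(p-1,p-3)$. There is nothing to prove for $p<5$, as $C_0$
is then empty.

Recall that $\GSp_4=\GSpin_5$. For $n\ge 3$ let $\Sh$ be the Shimura variety of $\GSpin(U)$, where
$U/\Q$ is a quadratic space of signature $(2n-1,2)$. In the usual coordinates for the root system
$B_n$, a weight $\lambda_0$ is in the lowest alcove if $\lambda_0+\rho=(x_1,\dots,x_n)$ satisfies
$p/2>x_1>\dots>x_n>0$. Let $\hat x_j$ be this sequence with $x_j$ omitted. Define weights
$\lambda_1,\dots,\lambda_{2n}$, with the same central character as $\lambda_0$, by
\begin{equation}\label{chain}
\lambda_j+\rho=(p-x_j;\hat x_j),\qquad \lambda_{2n+1-j}+\rho=(p+x_j;\hat x_j)\qquad(1\le j\le n).
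\end{equation}
All of them except $\lambda_{2n}$ are $p$-restricted. For $n=2$ the first two are the weights above.

\begin{theorem}\label{thmB}
Let $n\ge3$, let $\lambda_0$ be any weight of the lowest alcove which is trivial on the center, and
let $\m$ be generic and non-Eisenstein in the sense of Definition \ref{def-m}. Then
\[
\dim\HH^{2n-1}(\Sh,F(\lambda_{2k}))_\m\ \ge\ \dim\HH^{2n-1}(\Sh,F(\lambda_0))_\m\qquad(1\le k\le n-1),
\]
and $F(\lambda_0)\in W(\m)$ implies that $F(\lambda_2),F(\lambda_4),\dots,F(\lambda_{2n-2})$ all lie
in $W(\m)$.
\end{theorem}

The hypotheses on $\m$ hold, for example, if its central character is trivial and the image of its
Galois representation contains $\mathrm{Sp}_{2n}(\F_p)$. The problem of producing generic entailments
in arbitrarily high rank was left open in the introduction of \cite{Ort24}.

We sketch the proof. The dual Weyl module $V(\lambda_j)$ has exactly two constituents mod $p$, namely
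$L(\lambda_j)$ and $L(\lambda_{j-1})$. So if $s_j$ is the dimension of the $\m$-part of the space of
holomorphic cusp forms of weight $\lambda_j$ in characteristic $0$, both theorems amount to
\begin{equation}\label{goal}
s_{2k}-s_{2k-1}+\dots+s_2-s_1\ \ge\ 0 .
\end{equation}
Let $\omega$ be the Hodge line bundle. On the special fiber $\omega^p$ has a canonical connection, so
we may twist the de Rham complex of $V(\lambda_0)$ by it. The Hodge spectral sequence of this twist
involves exactly the holomorphic weights $\lambda_1,\dots,\lambda_{2n}$. After a vanishing theorem, the
left side of \eqref{goal} bounds from above a truncated Euler characteristic of its cohomology. The
conjugate spectral sequence degenerates, and expresses the same cohomology through automorphic bundles
of small weight. Near the walls these weights are singular, and we do not know the relevant vanishing
of their mod $p$ cohomology. However, a truncated Euler characteristic can only increase under
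reduction mod $p$. It is therefore enough to have the vanishing in characteristic $0$, where it is a
statement about automorphic forms.

Twisted complexes of this kind were introduced in \cite{Ort26b} as $p$-translated BGG complexes. There
they are combined with a result in the style of \cite{DI,Ill} to show that a theta linkage map for
$\GSp_4$ is injective on $\HH^1$. The new points here are that for odd orthogonal groups the translated
complex runs through the chain \eqref{chain}, and the use of truncated Euler characteristics. Our
vanishing theorem follows the method of \cite{DI,Ill,EV,LS}.

For $\GSp_4$ and generic weights, the entailment is predicted by the Breuil--M\'ezard cycles of Feng
and Le Hung \cite{FLH}, as computed by Le Hung and Lin. See \cite{LLHL}, where the weight part of
Serre's conjecture for $\GSp_4$ is studied by the Taylor--Wiles method under genericity hypotheses. We
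use no patching.

We mention what is not proved here. It is expected in \cite{Ort24} that $\GSp_4/\Q_p$ has no other
generic entailment, and we do not address this. For $p=5,7$ we have not removed the genericity of $\m$.
Theorem \ref{thmB} uses the endoscopic classification for odd special orthogonal groups
\cite{Art,Ish}. This accounts for the condition on central characters, and the theorem inherits the
dependence of that classification on the twisted weighted fundamental lemma. Theorem \ref{thmA} does
not use it.

Section \ref{sec-setup} contains the representation theory and the geometric background. In Section
\ref{sec-vanishing} we prove the vanishing theorem, and in Section \ref{sec-twisted} we deduce an
inequality valid for every $\m$. In Section \ref{sec-entailment} we pass to \'etale cohomology and
prove both theorems.

\section{Set up}\label{sec-setup}

Let $n\ge2$ and $d=2n-1$. Let $p>2n$ be a prime; for smaller odd $p$ the lowest alcove contains no
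weights. Let $U/\Q$ be a quadratic space of signature $(d,2)$ with a self-dual lattice at $p$, and
$G=\GSpin(U)$. For $n=2$ we take $U$ to be split, so that $G=\GSp_4$. The lattice extends $G$ to a
split reductive group over $\Z_p$. We fix a neat level $K=K^pG(\Z_p)$, and let $\Sh/\Z_p$ be the smooth
integral model of the Shimura variety \cite{Kis,MP16}. It has relative dimension $d$.

\subsection{Weights and representation theory}
A weight of $G$ consists of a central character $c\in\Z$ and a vector in $(\frac c2+\Z)^n$. We drop
$c$ from the notation, and \emph{for $n\ge3$ we only consider weights with $c=0$}. The positive roots
are $e_i\pm e_j$ for $i<j$ and the $e_i$, with coroots $e_i\pm e_j$ and $2e_i$. We have
$\rho=(n-\frac12,\dots,\frac12)$. The weight $(a,b)$ of $\GSp_4$ corresponds to
\[
\lambda+\rho=\Bigl(\frac{a+b+3}2,\ \frac{a-b+1}2\Bigr).
\]
For $\lambda$ dominant, $V(\lambda)$ is the dual Weyl module over $\Z_p$ and $L(\lambda)$ is the socle
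of $V(\lambda)_{\F_p}$. For $\lambda$ $p$-restricted, $F(\lambda)=L(\lambda)|_{G(\F_p)}$ is a Serre
weight.

From now on we fix $\lambda_0$ in the lowest alcove $C_0$, with $\lambda_0+\rho=(x_1,\dots,x_n)$, and
define $\lambda_j$ by \eqref{chain}. Since $2x_1\le p-1$ and $x_2\le x_1-1$ we have
\begin{equation}\label{gap}
p-x_1-x_2\ge2 .
\end{equation}
Hence all the $\lambda_j$ are dominant, and $\lambda_0,\dots,\lambda_{2n-1}$ are distinct and
$p$-restricted.

\begin{prop}\label{decomp}
We have $V(\lambda_0)_{\F_p}=L(\lambda_0)$. For $1\le J\le2n$ the Jordan--H\"older factors of
$V(\lambda_J)_{\F_p}$ are $L(\lambda_J)$ and $L(\lambda_{J-1})$, each with multiplicity one.
\end{prop}

\begin{proof}
Write $\chi(y)$ for the Weyl character of weight $y-\rho$, which is alternating under signed
permutations of $y$. Put $\chi_i=\chi(\lambda_i+\rho)$ and $y=\lambda_J+\rho$. By Jantzen's sum formula
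\cite[II.8.19]{Jan} the Weyl module of weight $\lambda_J$ has a filtration
$V^1\supseteq V^2\supseteq\cdots$, with $V^1$ its radical, such that
\[
\sum_{i>0}\operatorname{ch}V^i=\sum_{\gamma>0}\ \sum_{0<mp<\langle y,\gamma^\vee\rangle}
v_p(mp)\,\chi\bigl(y-(\langle y,\gamma^\vee\rangle-mp)\gamma\bigr).
\]
For $J=0$ the sum is empty. Otherwise only roots involving $e_1$ contribute, and $m\le2$, so that
$v_p(mp)=1$. Let $e_{(i)}$ be the basis vector at which $y$ has the entry $x_i$.

If $y=(p-x_j;\hat x_j)$, so that $J=j$, the terms are
\begin{itemize}
\item $(-1)^{j-1}\chi_0$, from $\gamma=e_1$;
\item $(-1)^{j-1-i}\chi_i$, from $\gamma=e_1+e_{(i)}$ with $i<j$.
\end{itemize}
If $y=(p+x_j;\hat x_j)$, so that $J=2n+1-j$, they are
\begin{itemize}
\item $(-1)^j\chi_0$ and $\chi_j$, from $\gamma=e_1$ with $m=1$ and $m=2$;
\item $(-1)^{i-j}\chi_i$, from $\gamma=e_1+e_{(i)}$ with $i\ne j$;
\item $(-1)^{i-j-1}\chi_{2n+1-i}$, from $\gamma=e_1-e_{(i)}$ with $i>j$.
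\end{itemize}
In both cases the total is $\sum_{i<J}(-1)^{J-1-i}\chi_i$. By induction on $J$ this is
$\operatorname{ch}L(\lambda_{J-1})$, so $V^1\cong L(\lambda_{J-1})$.
\end{proof}

For a dominant weight $\mu$ let $R(\mu)$ be the tensor product of copies of the $\bigwedge^iU$ with
$i<n$, of the spin representation, and of a character, which has highest weight $\mu$. If $\mu_1$ is
the first coordinate of $\mu$, the first coordinates of the weights of $R(\mu)$ lie in
$[-\mu_1,\mu_1]$. If $\mu\in C_0$, all dominant weights of $R(\mu)$ therefore lie in $C_0$, and
$V(\mu)$ is a direct summand of $R(\mu)$ over $\Z_p$ \cite[\S1]{PT}.

\subsection{Automorphic vector bundles}
Let $X/\Z_p$ be a smooth projective toroidal compactification of $\Sh$, whose boundary $D$ is a
relative simple normal crossings divisor \cite{MP19}. We write $\Shbar$ and $\Xbar$ for the fibers over
$\F_p$, and $\Fr$ for the Frobenius of $\Xbar$. Let $P\subset G$ be the stabilizer of the line of
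weight $e_1$ in $U$, and $M$ its Levi. The Lie algebra $\mathfrak u$ of its unipotent radical has
weights $e_1$ and $e_1\pm e_i$.

The de Rham torsor and its Hodge filtration extend to $X$ \cite[\S4.3]{MP19}. This gives an exact
tensor functor from representations of $P$ to vector bundles on $X$. A representation $V$ of $G$ gives
a filtered bundle $\VV$ with a logarithmic connection whose residues are nilpotent. Let $\omega$ be the
line bundle attached to the character $e_1$. For $n=2$ it is the determinant of the Hodge bundle of the
universal abelian surface. We will use two standard facts.
\begin{enumerate}
\item The Kodaira--Spencer map identifies the bundle attached to $\mathfrak u$ with
$\Omega^1_X(\log D)$, so that $\Omega^d_X(D)=\omega^d$. Indeed it is an isomorphism on $\Sh$
\cite[\S4]{MP16} and on $X_{\Q_p}$, hence in codimension one.
\item There is an effective divisor $D'$ supported on $D$ such that $\omega^m(-D')$ is ample for all
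large $m$. For this we choose the cone decomposition to be a projective refinement of one induced from
a projective decomposition for the ambient Siegel variety, and use \cite[V.5.8]{FC}.
\end{enumerate}

For $z=(z_1>\dots>z_{n-1}>0)$ and $t\in z_1+\Z$, let $\EE(t;z)$ be the bundle attached to the dual Weyl
module of $M$ of highest weight $(t;z)-\rho+de_1$. Thus $\EE(t+1;z)=\EE(t;z)\otimes\omega$. For
$\lambda$ dominant, the sections of $\EE(\lambda+\rho)(-D)$ are the holomorphic cusp forms which
contribute to the cohomology of $V(\lambda)$. For $n=2$ the bundle of Siegel modular forms of weight
$(k,l)$ is $\EE(\frac{k+l-3}2;\frac{k-l+1}2)$. If $2z_1<p$, the module defining $\EE(t;z)$ is in the
lowest alcove for $M$. It is then irreducible mod $p$, and
\begin{equation}\label{dual}
\EE(t;z)^\vee\otimes\omega^d\cong\EE(-t;z),
\end{equation}
with the opposite central character.

Let $\DR(V)=\VV\otimes\Omega^\bullet(\log D)$ be the logarithmic de Rham complex on $\Xbar$. Its
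associated graded for the Hodge filtration is the Higgs complex $\Hig(V)$. This is an
$\mathcal O$-linear complex, attached to the complex of $M$-modules $V\otimes\bigwedge^\bullet\mathfrak u$
which computes the cohomology of the opposite radical $\mathfrak u^-$ with coefficients in $V_{\F_p}$.

\begin{prop}\label{cartier}
Let $V$ be a direct summand of $R(\mu)$, and suppose that $w=2\mu_1\le p-2$. Then in the derived
category of $\mathcal O_{\Xbar}$-modules
\[
\tau_{<p-w}\,\Fr_*\DR(V)\cong\tau_{<p-w}\,\Hig(V).
\]
Over $\Shbar$ the induced isomorphisms of cohomology sheaves are compatible with the prime to $p$
Hecke correspondences.
\end{prop}

\begin{proof}
Let $C$ be the Clifford algebra of the lattice. Up to duality, the bundle attached to $C$ is the
logarithmic Dieudonn\'e module of the Kuga--Satake abelian scheme. It is a strongly divisible filtered
logarithmic $F$-crystal, and $G$-invariant tensors on $C$ give horizontal Frobenius-invariant sections
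of $\mathrm{Fil}^0$; see \cite[\S1.5]{Kis} and \cite[\S\S1.3, 4.3]{MP19}. As $p>2n$, each factor of
$R(\mu)$, and hence $V$, is cut out by a $G$-equivariant idempotent of some
$C^{\otimes r}\otimes(C^\vee)^{\otimes s}$. So $\VV$ is also strongly divisible, and its Hodge degrees
lie in an interval of length $w$.

Its reduction is therefore a logarithmic Fontaine module in the sense of \cite{Fal}. Equivalently, it
is the inverse Cartier transform of the Higgs bundle $\mathrm{gr}\,\VV$, which is nilpotent of level at
most $w$ \cite[\S4.1]{SZ}. The isomorphism is now the comparison theorem of Ogus and Vologodsky
\cite[Cor 2.27]{OV}, in the logarithmic form of Schepler \cite{Sch} (see also \cite{SZ}). On cohomology
sheaves it is functorial for \'etale maps over $\Z_p$ and for isomorphisms of Fontaine modules. This
gives the last claim.
\end{proof}

For $0\le i\le d$ put $\EE_i=\EE(\lambda_{i+1}+\rho-pe_1)$. Explicitly, $\EE_0,\dots,\EE_d$ are
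\[
\EE(-x_1;\hat x_1),\ \dots,\ \EE(-x_n;\hat x_n),\ \EE(x_n;\hat x_n),\ \dots,\ \EE(x_1;\hat x_1).
\]
These parameters are the $M$-dominant Weyl conjugates of $\lambda_0+\rho$. Kostant's theorem holds
mod $p$ in the lowest alcove \cite{PT}, and says that the $i$-th cohomology sheaf of
$\Hig(V(\lambda_0))$ is $\EE_i$. The Higgs complex is the direct sum of its graded pieces, and the
$\EE_i$ lie in distinct ones. Hence
\begin{equation}\label{kostant}
\Hig(V(\lambda_0))\simeq\bigoplus_{i=0}^d\EE_i[-i].
\end{equation}

If $N$ is a line bundle on $\Xbar$, we give $N^p=\Fr^*N$ its canonical connection. Since the residues
of $\VV$ are nilpotent, for any divisor $0\le B\le(p-1)D$ the inclusion
\begin{equation}\label{residue}
\DR(V)\otimes N^p\longrightarrow\DR(V)\otimes N^p(B)
\end{equation}
is a quasi-isomorphism \cite[Lem 2.10]{EV}.

\subsection{Hecke operators away from $p$}\label{sec-hecke}
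Let $S$ be a finite set of primes containing $p$, outside which $K$ is hyperspecial, and let
$\TT/\Z_p$ be the spherical Hecke algebra away from $S$. A Hecke correspondence extends to a pair of
maps $f:X_1\to X$, where $(X_1,D_1)$ is a smooth toroidal compactification at a smaller tame level.
Pullback by $f$ respects automorphic bundles and logarithmic differentials. Moreover
$R^qf_*\mathcal O(-D_1)=0$ for $q>0$, and the trace extends to $f_*\mathcal O(-D_1)\to\mathcal O(-D)$.
This defines the usual action of $\TT$ on $\HH^*(X,\EE(-D))$ for automorphic $\EE$, and likewise on
$\Xbar$. We normalize the action on \'etale cohomology compatibly with the de Rham comparison.

For $\ell\notin S$ let $P_\ell\in\TT[Y]$ be the Hecke polynomial of degree $2n$. Its roots are
$\ell^{d/2}$ times the Satake parameters for the standard representation of the dual group
$\GSp_{2n}$.

\begin{defn}\label{def-m}
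Let $\m\subset\TT$ be a maximal ideal with finite residue field.
\begin{enumerate}
\item We say that $\m$ is \emph{generic} if for some $\ell\notin S$ the roots $\alpha_i$ of
$P_\ell\bmod\m$ satisfy $\alpha_i/\alpha_j\ne\ell$ for all $i\ne j$.
\item We say that $\m$ is \emph{non-Eisenstein} if there is a representation
$\overline r_\m:G_\Q\to\GSp_{2n}(\Fpbar)$, irreducible in $\GL_{2n}$, such that
$\overline r_\m(\mathrm{Frob}_\ell)$ has characteristic polynomial $P_\ell\bmod\m$ for $\ell\notin S$.
When $n\ge3$ we also require:
\begin{enumerate}
\item[(a)] the central Hecke operators are $1$ modulo $\m$;
\item[(b)] there is no mod $p$ representation of $G_\Q$ of dimension $1$ or $2$ whose Frobenius
polynomials divide $P_\ell\bmod\m$ for almost all $\ell$.
\end{enumerate}
\end{enumerate}
\end{defn}

If $\m$ is generic and non-Eisenstein, then by Chebotarev there are infinitely many $\ell$ as in (1).

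\begin{remark}
Suppose that $n\ge3$ and that the image of $\overline r_\m$ contains $\mathrm{Sp}_{2n}(\F_p)$. This
group is perfect and has elements with distinct eigenvalues, so $\m$ is generic at some
$\ell\equiv1\bmod p$. A semisimple representation violating (b) would factor through the image of
$\overline r_\m$, and would be trivial on $\mathrm{Sp}_{2n}(\F_p)$. This is impossible, as $-1$ does
not have the eigenvalue $1$.
\end{remark}

\section{Vanishing of higher coherent cohomology}\label{sec-vanishing}

We need to lift cusp forms of the weights $\lambda_1,\dots,\lambda_{2n}$ to characteristic $0$. For
$\lambda_0$ near the upper wall of $C_0$ the auxiliary weight $\mu$ in the proof below lies outside
$C_0$. This is why we kept the truncation in Proposition \ref{cartier}.

\begin{theorem}\label{vanishing}
If $2z_1<p$ and $t\ge z_1+2$, then $\HH^q(\Xbar,\EE(t;z)(-D))=0$ for all $q>0$.
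\end{theorem}

For $n=2$ these are the weights $(k,l)$ with $l\ge4$ and $0\le k-l\le p-2$.

\begin{proof}
Fix $i<d$ and put $r=t-z_1-1\ge1$. By Serre duality and \eqref{dual} we have to show that
\[
\HH^i(\Xbar,\EE(-z_1-1;z)\otimes\omega^{-r})=0 .
\]
Let $\mu$ be the dominant weight with $\mu+\rho=(z_1+1;z)$, and $V=R(\mu)$. Then $w=2z_1+2-d$
satisfies $w\le p-2$ and $p-w\ge d-1$. Write $\tau=\tau_{<p-w}$.

The lowest graded piece of $\Hig(V)$ is a single bundle in degree $0$. It is attached to an $M$-module
of highest weight $(-\mu_1,\mu_2,\dots,\mu_n)$. Since $2z_1<p$, all dominant weights of this module
are in the lowest alcove for $M$, so it is semisimple. Thus $\EE(-z_1-1;z)$ is a direct summand of
$\tau\Hig(V)$. For a line bundle $N$ set
\[
a(N)=\dim\HH^i(\Xbar,\tau\Hig(V)\otimes N^{-1}),\qquad h(N)=\dim\HH^i(\Xbar,\Hig(V)\otimes N^{-1}).
\]
It suffices to prove that $a(\omega^r)=0$.

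\emph{Step 1: $a(N)\le h(N^p(-B))$ whenever $0\le B\le(p-1)D$.} By Proposition \ref{cartier}, $a(N)$
is the dimension of $\HH^i(\tau\Fr_*\DR(V)\otimes N^{-1})$. As $i\le p-w$, this group injects into
\[
\HH^i(\Fr_*\DR(V)\otimes N^{-1})=\HH^i(\DR(V)\otimes N^{-p})=\HH^i(\DR(V)\otimes N^{-p}(B)),
\]
where the last equality is \eqref{residue}. The Hodge spectral sequence bounds the dimension of the
last group by $h(N^p(-B))$.

\emph{Step 2: $h(N)=a(N)$ if $N|_{\Shbar}=\omega^m$ with $m\ge p$.} If $2z_1\le p-2$ then
$i<d\le p-w$, and the truncation does not change $\HH^i$. Suppose that $2z_1=p-1$. Then $n=2$, because
$2z_1$ is odd when $c=0$, and we have $w=p-2$ and $\tau=\tau_{\le1}$. The only case to consider is
$i=2$, where the difference $h(N)-a(N)$ lies between $0$ and
$\dim\HH^0(\Shbar,\mathcal H^2(\Hig(V))\otimes\omega^{-m})$.

This last bundle is attached to an $M$-module whose weights have first coordinate at most
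$w/2+2-m<0$. So it has a filtration whose graded pieces embed in bundles of Siegel modular forms of
weights $(k,l)$ with $k\ge l$ and $k+l<0$. Then $k+pl<0$, and there is no nonzero mod $p$ form of such
a weight \cite[Thm 5.1.1]{GK}.

\emph{Step 3: iteration.} Put $N_0=\omega^r$ and $N_{s+1}=N_s^p(-B_s)$, with $0\le B_s\le(p-1)D$. The
first two steps give $a(N_0)\le h(N_s)$ for all $s\ge1$. Take $s_0$ large, and let
$B_0,\dots,B_{s_0-1}$ be given by the base $p$ digits of the coefficients of $D'$, so that
$N_{s_0}=\omega^{rp^{s_0}}(-D')$ is ample. Take $B_s=0$ for $s\ge s_0$. The terms of $\Hig(V)$ are
vector bundles in non-negative degrees and $i<d$. So Serre duality and Serre vanishing give $h(N_s)=0$
for $s$ large.
\end{proof}

\section{The twisted de Rham complex}\label{sec-twisted}

In this section $\m$ is any maximal ideal of $\TT$ with finite residue field. We attach to it the
following dimensions in characteristic $0$:
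\[
s_j=\dim\HH^0(X_{\Q_p},\EE(\lambda_j+\rho)(-D))_\m,\qquad
r_e=\sum_{i+q=e}\dim\HH^q(X_{\Q_p},\EE_i\otimes\omega(-D))_\m .
\]

\begin{theorem}\label{morse}
For $0\le\kappa\le d$ we have
\[
\sum_{e=0}^{\kappa}(-1)^{\kappa-e}s_{e+1}\ \ge\ \sum_{e=0}^{\kappa}(-1)^{\kappa-e}r_e .
\]
\end{theorem}

\begin{proof}
Consider the complex
\[
\KK=\DR(V(\lambda_0))\otimes\omega^p(-D)
\]
on $\Xbar$. The pullback and trace maps of \S\ref{sec-hecke} commute with its differential, since they
do so on $\Shbar$ and all the sheaves are torsion-free. So the Hecke operators act on
$\HH^*(\Xbar,\KK)$, and on the spectral sequences for the Hodge filtration of $\KK$ and the canonical
filtration of $\Fr_*\KK$. Let $h_e=\dim\HH^e(\Xbar,\KK)_\m$.

\emph{The Hodge filtration.} By \eqref{kostant} the associated graded of $\KK$ is quasi-isomorphic to
\[
\bigoplus_{e=0}^d\EE_e\otimes\omega^p(-D)[-e]=\bigoplus_{e=0}^d\EE(\lambda_{e+1}+\rho)(-D)[-e].
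\]
Each $\lambda_j+\rho=(t;z)$ with $j\ge1$ has $2z_1\le2x_1<p$, and $t-z_1\ge p-x_1-x_2\ge2$ by
\eqref{gap}. So by Theorem \ref{vanishing} these bundles have no higher cohomology on $\Xbar$, and
their sections over $X$ commute with base change. The $\m$-part of the first page therefore has
dimension $s_{e+1}$ in total degree $e$. On passing from one page to the next, the alternating sum of
the dimensions in degrees $\kappa,\kappa-1,\dots,0$ drops by the rank of the differential leaving
degree $\kappa$. Hence
\begin{equation}\label{hodge-side}
\sum_{e\le\kappa}(-1)^{\kappa-e}s_{e+1}\ge\sum_{e\le\kappa}(-1)^{\kappa-e}h_e .
\end{equation}

\emph{The conjugate filtration.} By \eqref{residue}, with $N=\omega(-D)$ and $B=(p-1)D$, the complex
$\KK$ is quasi-isomorphic to $\DR(V(\lambda_0))\otimes\Fr^*(\omega(-D))$. For $\mu=\lambda_0$ we have
$p-w=p-2x_1+d>d$, so the truncation in Proposition \ref{cartier} has no effect. With \eqref{kostant}
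and the projection formula we get
\[
\Fr_*\KK\simeq\bigoplus_{i=0}^d\EE_i\otimes\omega(-D)[-i].
\]
In particular the spectral sequence of the canonical filtration degenerates. The maps which a Hecke
correspondence induces on the cohomology sheaves $\EE_i\otimes\omega(-D)$ are $\mathcal O$-linear. They
agree with the usual ones on $\Shbar$ by Proposition \ref{cartier}, hence everywhere. Therefore
\[
h_e=\sum_{i+q=e}\dim\HH^q(\Xbar,\EE_i\otimes\omega(-D))_\m .
\]

\emph{Passing to characteristic $0$.} We have shown that $h_e=\dim\HH^e(A\otimes^{\mathbb L}\F_p)$,
where
\[
A=\bigoplus_i R\Gamma(X,\EE_i\otimes\omega(-D))_\m[-i]
\]
is a perfect complex of $\Z_p$-modules. The rank of $\HH^e(A)$ is $r_e$. If $u_e$ is the dimension of
the $p$-torsion of $\HH^e(A)$, then $h_e=r_e+u_e+u_{e+1}$, and $u_0=0$ because $X$ is flat. So
\[
\sum_{e\le\kappa}(-1)^{\kappa-e}h_e=u_{\kappa+1}+\sum_{e\le\kappa}(-1)^{\kappa-e}r_e .
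\]
Together with \eqref{hodge-side} this proves the theorem.
\end{proof}

\begin{remark}
For $n=2$ the first two terms of the Hodge spectral sequence are the cusp forms of weights $(p-b,p-a)$
and $(p+b+2,p-a)$. These are the source and target weights of the operator $\theta^1_{(p-b,p-a)}$ of
\cite{Ort24}. We do not need to identify the differential with that operator, nor to know that it is
injective.
\end{remark}

\section{The entailments of Serre weights}\label{sec-entailment}

\subsection{Genericity of non-Eisenstein eigensystems}

\begin{lemma}\label{auto-generic}
If $n=2$ and $p\ge11$, every non-Eisenstein $\m$ is generic.
\end{lemma}

\begin{proof}
Let $\Gamma\subset\mathrm{PGSp}_4(\Fpbar)=\SO_5(\Fpbar)$ be the projective image of $\overline r_\m$,
and $\varepsilon$ the mod $p$ cyclotomic character. If $\varepsilon$ does not factor through $\Gamma$,
there is a prime $\ell\not\equiv1\bmod p$ with $\overline r_\m(\mathrm{Frob}_\ell)$ scalar, and $\m$ is
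generic. So suppose that $\varepsilon$ is a character of $\Gamma$. Its order is $p-1\ge10$, and we
derive a contradiction.

By Dickson's classification, an irreducible finite subgroup of $\PGL_2(\Fpbar)$ is dihedral, $A_4$,
$S_4$, or almost simple with socle of index at most $2$. Its cyclic quotients have order at most $3$.
By Mitchell's classification \cite{Mit} (see also \cite[Tables 8.12, 8.13]{BHR}) and the irreducibility
of $\overline r_\m$, one of the following holds up to conjugacy:
\begin{enumerate}
\item $\Gamma$ contains some $\mathrm{PSp}_4(\F_q)$ with index at most $2$, or is isomorphic to an
irreducible subgroup of $\PGL_2(\Fpbar)$ or to a subgroup of $S_6$;
\item $\Gamma$ consists of signed permutation matrices;
\item $\Gamma$ preserves an orthogonal decomposition of type $2+3$;
\item $\Gamma$ preserves an orthogonal decomposition of type $1+4$.
\end{enumerate}
In case (1) the cyclic quotients of $\Gamma$ have order at most $6$. In case (2) every element has
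order $12$ or at most $8$. So $p=13$, and the image of $\Gamma$ in $S_5$ has a quotient of order $3$.
Such a subgroup of $S_5$ is intransitive, and we are in case (3) or (4).

In case (3) we have $\Gamma\subset\mathrm O_2\times\PGL_2$. By irreducibility its first projection
contains a reflection and its second projection is irreducible. A reflection inverts $\SO_2$, so
$\varepsilon^2$ is trivial on $\Gamma\cap\mathrm O_2$. Thus $\varepsilon$ has order at most $6$.

In case (4) we have $\Gamma\subset\mathrm O_4$. By irreducibility $\Gamma^0=\Gamma\cap\SO_4$ has index
$2$, and its two projections under $\SO_4/\{\pm1\}=\PGL_2\times\PGL_2$ are conjugate to the same
irreducible subgroup $H$. We can choose $\gamma\in\Gamma\setminus\Gamma^0$ of order prime to $p$ with
$\varepsilon(\gamma)$ of order $p-1$. Its eigenvalues in $\mathrm O_4$ are $1,-1,u,u^{-1}$. So the
image of $\gamma^2$ in $H$ has the same order as $\gamma^2$, which is at least $5$, and $H$ is neither
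$A_4$ nor $S_4$. If $H$ is almost simple, the abelianization of the image of $\Gamma^0$ in $H\times H$
has exponent at most $2$, and $\varepsilon$ has order at most $8$. If $H$ is dihedral, then $\Gamma$
normalizes a maximal torus $T$ of $\SO_5$ and contains an element which inverts $T$. So $\varepsilon^2$
is trivial on $\Gamma\cap T$. As the Weyl group has exponent $4$, again $\varepsilon$ has order at most
$8$.
\end{proof}

\subsection{From coherent to \'etale cohomology}
We fix an isomorphism $\overline\Q_p\cong\C$.

\begin{lemma}\label{boundary}
Let $\m$ be non-Eisenstein. The maps
\[
\HH^*_c(\Sh,\sigma)_\m\to\HH^*(\Sh,\sigma)_\m,\qquad
\HH^*(X_\C,\EE(t;z)(-D))_\m\to\HH^*(X_\C,\EE(t;z))_\m
\]
are isomorphisms. Here $\sigma$ is a finite dimensional mod $p$ representation of $G(\F_p)$, or some
$V(\lambda)_{\Q_p}$.
\end{lemma}

\begin{proof}
The proper Levi subgroups of $G$ are $\GL_1\times\GSpin(U')$, $\GL_1^2\times\GSpin(U'')$ and
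$\GL_2\times\GSpin(U'')$, where $U'$ and $U''$ have signatures $(d-1,1)$ and $(d-2,0)$. An eigensystem
in the cohomology of the boundary is parabolically induced from one of them. For the Borel--Serre
boundary this is the usual d\'evissage, as in \cite[\S\S3--4]{NT}. For coherent cohomology over $\C$ it
is \cite[\S3.2]{HZ}. On a factor $\GL_1$ the inducing eigensystem comes from an algebraic Hecke
character. On a factor $\GL_2$ it occurs in the Betti or coherent cohomology of a modular curve.

So if $\m$ occurs in the boundary, there is a Galois representation of dimension $1$ or $2$ whose
Frobenius polynomials divide the $P_\ell\bmod\m$. For $n\ge3$ this is excluded by (b). For $n=2$ every
proper Levi is a product of copies of $\GL_1$ and $\GL_2$, so $\overline r_\m$ would be reducible.
\end{proof}

\begin{prop}\label{input}
Let $\m$ be generic and non-Eisenstein.
\begin{enumerate}
\item For every finite dimensional mod $p$ representation $\sigma$ of $G(\F_p)$, the cohomology
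$\HH^*(\Sh,\sigma)_\m$ is concentrated in degree $d$.
\item $\dim\HH^d(\Sh,V(\lambda_j)_{\F_p})_\m=2n\,s_j$ for $0\le j\le2n$.
\item $r_e=0$ for $e\le d-3$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Sh'$ be the $G(\F_p)$-cover of the generic fiber given by principal level $p$. The theorem of
Yang and Zhu \cite{YZ} applies to Shimura varieties of abelian type when $\m$ is generic and $p$
exceeds the Coxeter number, which is $2n$. It says that $R\Gamma(\Sh',\F_p)_\m$ lies in degrees $\ge d$
and $R\Gamma_c(\Sh',\F_p)_\m$ in degrees $\le d$. Tensoring with $\sigma$ and taking derived
invariants, respectively coinvariants, gives the same bounds for $\HH^*(\Sh,\sigma)_\m$ and
$\HH^*_c(\Sh,\sigma)_\m$. Now (1) follows from Lemma \ref{boundary}.

By (1), the left side of (2) equals $\dim\HH^d(\Sh,V(\lambda_j)_\C)_\m$. By Lemma \ref{boundary} all
the groups in (2) and (3) are interior cohomology. Interior cohomology contains the contribution of the
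cuspidal spectrum, and is a subquotient of the contribution of the discrete spectrum; see
\cite[Thm 2.7]{Har} in the coherent case. Let $\pi$ be a discrete automorphic representation with
$\pi_f^K\ne0$, whose eigensystem reduces to $\m$, and which contributes to one of these groups.

\emph{The case $n=2$.} For (2) we argue as in the proof of \cite[Prop 5.1]{Ort24}. Since
$\overline r_\m$ is irreducible, $\pi$ is cuspidal and is neither CAP nor weakly endoscopic
\cite{Wei05}. So $\pi_\infty$ is in the discrete series \cite[Ch.\ 1]{Wei09}, and the two members of
its $L$-packet occur with $\pi_f$ with the same multiplicity \cite[Prop 1.5]{Wei05}. Each of them
contributes two dimensions to $\HH^3$, and $s_j$ counts the holomorphic one. This gives (2).

For (3), $r_0$ is the dimension of the $\m$-part of the complex Siegel cusp forms of weight
$(1-b,1-a)$, where $\lambda_0=(a,b)$. There are no cusp forms of weight $(k,l)$ with $l\le0$
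\cite{Wei83}, so only the weight $(1,1)$ remains. By \cite{Wei92} the forms of this weight are spanned
by theta series of binary quadratic forms. By \cite{Ral}, for almost all $\ell$ the Satake parameter in
$\SO_5$ of such an eigenform has the eigenvalues $\chi(\ell)\ell$, $\chi(\ell)$, $\chi(\ell)\ell^{-1}$,
with $\chi$ quadratic. Some root of $\SO_5$ then takes the value $\ell$, so that two roots of $P_\ell$
have ratio $\ell$. As $\m$ is generic, $r_0=0$.

\emph{The case $n\ge3$.} As $c=0$, the central character of $\pi$ has finite order, and by (a) this
order is a power of $p$. It is therefore the square of a character of $p$-power order. After a twist,
which changes neither $\pi_\infty$ nor the reduction of the eigensystem, $\pi$ is a representation of
$\SO(U)$. By \cite{Art,Ish} its near equivalence class has a parameter $\psi=\boxplus_i\Pi_i[m_i]$,
with $\Pi_i$ self-dual cuspidal representations of general linear groups. If all $m_i=1$, then $\pi$
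lies in the global packet of $\psi$ and Arthur's multiplicity formula holds.

If some $m_i>1$, two roots of $P_\ell$ have ratio $\ell$ for almost all $\ell$, contrary to genericity.
So all $m_i=1$. Each $\Pi_{i,\infty}$ is unitary and generic, so the characters
$z^\alpha\bar z^\beta$ in its parameter satisfy $|\mathrm{Re}(\alpha+\beta)|<1$. The infinitesimal
character of $\pi_\infty$ has entries in $\frac12+\Z$, so $\alpha+\beta\in\Z$ and hence
$\alpha+\beta=0$. Thus $\pi_\infty$ is tempered, and $\pi$ is cuspidal \cite{Wal}.

In the situation of (2) the infinitesimal character is regular. So $\pi_\infty$ is in the discrete
series, and each $\Pi_i$ has a Galois representation \cite{CH}. As $\overline r_\m$ is irreducible,
$\psi$ has a single summand. The multiplicity formula then says that every member of the global packet
occurs once. The discrete series packet of $\SO(d,2)$ has $n$ members. Each contributes two dimensions
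to $\HH^d$, and $s_j$ counts the holomorphic one. This gives (2).

For (3) we use \cite[Thms 3.4, 3.5]{Har}. A tempered $\pi_\infty$ contributing to
$\HH^q(X_\C,\EE(t;z))$ is a discrete series or a non-degenerate limit of discrete series, attached to a
Weyl chamber whose closure contains $(t;z)$. The degree $q$ is the number of roots of $\mathfrak u$
which are negative on that chamber. Hence
\[
q\ \ge\ \nu(t;z):=\#\{u\in\{0,\pm z_1,\dots,\pm z_{n-1}\}:u>t\}.
\]
If $\EE_i=\EE(t;z)$, then $\nu(t;z)=d-i$. At most one of the numbers $0,\pm z_j$ lies in $(t,t+1]$.
Indeed, the only candidates are $t+1$ and $0$, and the latter requires $t=-\frac12=-x_n$, in which case
$\frac12$ is not an entry of $z$. So $\HH^q(X_\C,\EE_i\otimes\omega(-D))_\m\ne0$ implies $i+q\ge d-1$,
which gives (3).
\end{proof}

\subsection{The entailments}
The next result is Theorem \ref{thmB} for $n\ge3$. For $n=2$ it gives Theorem \ref{thmA}, by Lemma
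\ref{auto-generic}.

\begin{theorem}\label{entailment}
Let $n\ge2$, $\lambda_0\in C_0$, and let $\m$ be generic and non-Eisenstein. For $1\le k\le n-1$,
\[
\dim\HH^d(\Sh,F(\lambda_{2k}))_\m-\dim\HH^d(\Sh,F(\lambda_0))_\m=2n\sum_{j=1}^{2k}(-1)^js_j\ \ge\ 0 .
\]
In particular $F(\lambda_0)\in W(\m)$ implies $F(\lambda_{2k})\in W(\m)$.
\end{theorem}

\begin{proof}
By Proposition \ref{decomp}, in the Grothendieck group of $G(\F_p)$ we have
\[
[F(\lambda_{2k})]-[F(\lambda_0)]=\sum_{j=1}^{2k}(-1)^j[V(\lambda_j)_{\F_p}].
\]
The functor $\HH^d(\Sh,-)_\m$ is exact by Proposition \ref{input}(1), so the equality follows from
Proposition \ref{input}(2). Now apply Theorem \ref{morse} with $\kappa=2k-1\le d-2$. By Proposition
\ref{input}(3) we have $r_e=0$ for $e<\kappa$, so that
\[
\sum_{j=1}^{2k}(-1)^js_j\ \ge\ r_{2k-1}\ \ge\ 0 .
\]
Finally, if $F(\lambda_0)\in W(\m)$, then $\HH^d(\Sh,F(\lambda_0))_\m\ne0$ by Proposition
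\ref{input}(1). Hence $\HH^d(\Sh,F(\lambda_{2k}))_\m\ne0$.
\end{proof}

\end{document}
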